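\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oS}{\overline S}
\newcommand{\os}{\overline s}
\newcommand{\og}{\overline g}
\newcommand{\hs}{\widehat s}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\begin{document}
\title{The minimax risk over polyhedral models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the order of the minimax risk, for the squared Hellinger loss, over three models: uniform distributions on polytopes with $k$ facets, log-concave densities whose logarithm is polyhedral with $k$ facets, and regression functions that are maxima of $k$ affine functions. In the multivariate case this risk was only known up to a factor $\log n$, where $n$ is the number of observations. We show that, for $k$ up to a fixed power of $n$, it is of order $(k/n)\log\log n$ when the polyhedron describing the parameter has dimension at most three, and of order $(k/n)(\log k+\log\log n)$ otherwise. In particular, a quadrilateral can be estimated from $n$ uniform points at the rate $n^{-1}\log\log n$, and no faster. The upper bounds are oracle inequalities for $\rho$-estimators and can be reached without knowing $k$. They rest on a variant of the extremal points introduced by Baraud and Birg\'e (2016) for univariate shape constraints.
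\end{abstract}
\maketitle

\section{Introduction}

Suppose that $n$ points are drawn uniformly from an unknown convex polytope $K\subset\R^d$ with a given number $k$ of vertices or facets. How well can $K$ be estimated? The obvious estimator is the convex hull of the sample. For a fixed polytope it misses a fraction of the volume of order $n^{-1}(\log n)^{d-1}$, see R\'enyi and Sulanke (1963) and B\'ar\'any and Buchta (1993). Brunel (2016) used the knowledge of $k$ to get a risk of order $(k/n)\log n$ in every dimension. The lower bound is of order $1/n$ for fixed $k$, and the need for the logarithm was left open.

The same gap appears under other convexity constraints. Over all log-concave densities on $\R^d$, $d\ge2$, the minimax rate is $n^{-2/(d+1)}$ up to logarithmic factors (Kim and Samworth, 2016; Kur, Dagan and Rakhlin, 2019). Densities whose logarithm has few affine pieces are much easier to estimate. For them, the maximum likelihood estimator reaches the rate $1/n$ up to a power of $\log n$ when $d=1$ (Kim, Guntuboyina and Samworth, 2018) and when $d=2,3$ (Feng {\it et al.}, 2021). If the number of pieces is known, the general bounds for VC models reduce the loss to a single factor $\log n$ in any dimension (Baraud, Birg\'e and Sart, 2017; Baraud and Birg\'e, 2018). See Compton and Li (2026) for recent Hellinger bounds of VC type. In convex regression with $k$ affine pieces, the bounds of Han and Wellner (2016) and Kur {\it et al.} (2024) also involve powers of $\log n$.

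To our knowledge, the exact order has only been found in univariate Gaussian regression. It is $(k/n)\log\log(16n/k)$ for monotone step functions (Gao, Han and Zhang, 2020), and Shen, Han and Han (2022) extended this rate to convex piecewise linear functions.

We close the gap for the three multivariate problems. In each of them the parameter is a polyhedron of some dimension $D$ with at most $k$ facets. It is the support in the first problem, so that $D=d$, and an epigraph in the other two, so that $D=d+1$. Let us set
\[
\Gamma_D(k,n)=\begin{cases}\log\log n&\text{if }D\le3,\\ \log k+\log\log n&\text{if }D\ge4.\end{cases}
\]
We prove that the minimax risk is of order $(k/n)\Gamma_D(k,n)$ for all $k$ between a small explicit value and $n^{1/9}$, with constants that depend on $d$ only. For fixed $k$, neither $1/n$ nor $n^{-1}\log n$ is the right rate. The change at $D=4$ reflects the fact that a polytope with $k$ facets has $O(k)$ vertices when $D\le3$, but may have of the order of $k^2$ vertices when $D=4$.

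Our approach comes from Baraud and Birg\'e (2016). They observed that the risk of a $\rho$-estimator near a density $\os$ only depends on the ratios $t/\os$, where $t$ runs over the model. At some points $\os$, which they call extremal, these ratios have very simple level sets. The robustness of the estimator then carries the resulting bound to every distribution close to $\os$.

For the univariate models of that paper, the level sets are unions of a few intervals, and counting them produces a factor $\log^3n$. We use them differently. If $\log\os$ is affine on a simplex and $t$ is log-concave, the upper level sets of $t/\os$ in this simplex are convex. Hence $t/\os$ cannot be far from 1 at one point without being far from 1 on a large set, unless this point is close to the boundary. Once we fix how the distance between $t$ and $\os$ is shared among the simplices, the ratios have a common envelope which exceeds their own size by a power of $\log n$ only. The risk involves the logarithm of this excess.

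Several ingredients have a history. That the size of a local envelope governs the logarithmic factor for VC classes goes back to Alexander (1987) and Gin\'e and Koltchinskii (2006). Han and Wellner (2018) used such envelopes in shape restricted regression. Sharing an error budget among affine pieces is a device of Guntuboyina and Sen (2015). The boxes in our geometric argument play the role of the Macbeath regions in B\'ar\'any and Larman (1988). Finally, the VC dimension of intersections of $k$ half-spaces also changes its order at $D=4$, see Dobkin and Gunopulos (1995) and Csik\'os, Mustafa and Kupavskii (2019).

Section~\ref{S-set} fixes the framework and Section~\ref{S-pol} presents the case of polygons. The general risk bound is stated in Section~\ref{S-main} and applied to the three models in Section~\ref{S-app}. Section~\ref{S-ms} deals with the choice of $k$. The longer proofs, including those of all lower bounds, are gathered in Section~\ref{S-proofs}.

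\section{The statistical setting}\label{S-set}

The observations $X_1,\dots,X_n$ are i.i.d.\ with law $P_s$, where $s$ is a density with respect to a $\sigma$-finite measure $\mu$ on a space $\X$. We assume that $n\ge16$, so that $\log\log n\ge1$. The Hellinger distance is given by $h^2(t,u)=\frac12\int(\sqrt t-\sqrt u)^2d\mu$. A {\em model} is a set $\oS$ of densities with a countable subset $S$ which is dense for $h$. Any set of Lebesgue densities is a model. Its minimax risk is
\[
R_n(\oS)=\inf_{\hs}\sup_{s\in\oS}\E_s\big[h^2(s,\hs)\big],
\]
where the infimum runs over all estimators.

\subsection{A reminder on $\rho$-estimators}
Let $\psi(u)=(u-1)/\sqrt{1+u^2}$ for $u\ge0$ and $\psi(+\infty)=1$. Ratios of densities are computed with the conventions $0/0=1$ and $a/0=+\infty$ for $a>0$. For $t\in S$ we set
\[
\Upsilon(t)=\sup_{t'\in S}\left\{\frac n2\left[h^2\Big(t,\frac{t+t'}2\Big)-h^2\Big(t',\frac{t+t'}2\Big)\right]+\frac1{\sqrt2}\sum_{i=1}^n\psi\Big(\sqrt{t'/t}\,(X_i)\Big)\right\}.
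\]
By a $\rho$-estimator on $\oS$ we mean a measurable $\hs\in S$ such that $\Upsilon(\hs)\le\inf_S\Upsilon+1$.

Given $\os\in S$ and $y>0$, write $f_t=\psi(\sqrt{t/\os})$ and
\begin{gather*}
\mathcal B(\os,y)=\{t\in S:\ h^2(s,t)+h^2(s,\os)\le y^2/n\},\\
w(\os,y)=\E_s\left[\sup_{t\in\mathcal B(\os,y)}\Big|\sum_{i=1}^n\big(f_t(X_i)-\E_s[f_t(X_i)]\big)\Big|\right],
\end{gather*}
with $w=0$ if the ball is empty. We need the two following facts. The first is from Baraud (2011) and the second from Baraud, Birg\'e and Sart (2017). We state them as they are used in the proof of Theorem~2 of Baraud and Birg\'e (2016).

\begin{prop}\label{P-rho}
For every density $s$ and all $t,\os\in S$,
\begin{equation}\label{var}
\E_s[f_t^2(X_1)]\le6\big[h^2(s,t)+h^2(s,\os)\big].
\end{equation}
Let $c_0=(\sqrt2-1)/(2\sqrt2)$ and $\mathfrak D(\os)=1\vee\sup\{y^2:\ w(\os,y)>c_0y^2\}$. There is a universal constant $C$ such that, for all $\xi>0$, any $\rho$-estimator satisfies with probability at least $1-e^{-\xi}$
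\[
h^2(s,\hs)\le C\left\{\inf_{\os\in S}\left[h^2(s,\os)+\frac{\mathfrak D(\os)}n\right]+\frac\xi n\right\}.
\]
\end{prop}

\subsection{Notation and conventions}
We write $|A|$ for the Lebesgue measure of $A$, $a\wedge b$ and $a\vee b$ for the minimum and the maximum, and $a_+=a\vee0$. Polytopes and simplices are convex and have non-empty interior. Concave functions may take the value $-\infty$. The letters $c,C$ stand for positive constants that depend at most on $d$, unless we say otherwise, and their values may change from one occurrence to the next. We shall use the elementary inequalities
\begin{equation}\label{elem}
|\psi(e^{g/2})|\le1\wedge|g|\le3\,|e^{g/2}-1|\qquad\text{for }g\in[-\infty,+\infty).
\end{equation}

\section{Polygons}\label{S-pol}

Let $\U_{d,k}$ be the set of uniform densities $u_K$ on the polytopes $K\subset\R^d$ with at most $k$ facets. No restriction is put on the position, the volume or the angles of $K$. We have $h^2(u_K,u_{K'})=1-|K\cap K'|/\sqrt{|K||K'|}$, and $|K||K'|$ lies between $|K\cap K'||K\cup K'|$ and $|K\cup K'|^2$. Therefore
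\begin{equation}\label{nik}
\frac12\,\frac{|K\triangle K'|}{|K\cup K'|}\le h^2(u_K,u_{K'})\le\frac{|K\triangle K'|}{|K\cup K'|},
\end{equation}
so that our loss is the usual one for set estimation, made affine invariant. In the plane, the result reads as follows.

\begin{thm}\label{T-pol}
For $k\ge3$ and every density $s$ on $\R^2$, any $\rho$-estimator on $\U_{2,k}$ satisfies
\[
\E_s\big[h^2(s,\hs)\big]\le C\left[h^2(s,\U_{2,k})+\frac kn\log\log n\right].
\]
Conversely, if $0<\gamma<1/3$, $n\ge n_0(\gamma)$ and $4\le k\le n^\gamma$, then
\[
R_n(\U_{2,k})\ge c\,\frac kn\log\log n.
\]
\end{thm}

The exponent $1/3$ cannot be increased, since the convex hull has a risk of order at most $n^{-2/3}$ for every convex body in the plane.

The iterated logarithm has a simple explanation. Cut a corner of area $a/n$ off a triangle of area one. There are about $\log n$ essentially different ways to do so, according to the ratio between the lengths removed from the two sides. Each of these corners is free of data with probability about $e^{-a}$. If $a$ is a small multiple of $\log\log n$, many of them are empty by chance, and one cannot tell which was removed. The upper bound says that convexity leaves no better way of hiding a missing piece. Without convexity, a hole could be put at any of about $n$ places.

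\section{The main result}\label{S-main}

Our bound combines a global combinatorial property of the model with a local property of some of its points.

\begin{defi}
Let $V\ge1$ be an integer and $\kappa\ge e$. The model $\oS$ has growth $(V,\kappa)$ if, for all $N\ge V$ and $(x_1,c_1),\dots,(x_N,c_N)\in\X\times\R$, there are at most $(\kappa N/V)^V$ distinct sets of the form $\{i:\ t(x_i)>c_i\}$ with $t\in\oS$.
\end{defi}

A VC-subgraph class of dimension $V$ has growth $(V,e)$ by Sauer's lemma. Allowing larger values of $\kappa$ will save us a factor $\log k$ when $D\ge4$.

\begin{defi}\label{D-ext}
Let $\tau\ge1$. A density $\os\in\oS$ is extremal in $\oS$ with degree $m$ and level $\tau$ if there exist disjoint measurable sets $A_1,\dots,A_m$, measurable subsets $A'_j\subset A_j$ and a measurable function $\Lambda\ge0$ such that

i) $P_{\os}(A'_1\cup\dots\cup A'_m)\ge1-1/n$;

ii) $\int_{A'_j}\Lambda\,dP_{\os}\le\tau$ for all $j$;

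iii) for all $t\in\oS$, all $j$ and all $x\in A'_j$,
\[
\psi^2\Big(\sqrt{t/\os}\,(x)\Big)\le\Lambda(x)\int_{A_j}\big(\sqrt t-\sqrt{\os}\big)^2d\mu.
\]
\end{defi}

As in Baraud and Birg\'e (2016), this is a property of the ratios $t/\os$. The difference is that we control their envelope, cell by cell, instead of the VC dimension of their level sets.

\begin{thm}\label{T-main}
Let $\oS$ have growth $(V,\kappa)$ and let $S'\subset S$ be a non-empty set of points which are extremal in $\oS$ with degree $m$ and level $\tau$. Set
\[
H=V\log\big(\kappa\tau\lceil m/V\rceil\big).
\]
For every density $s$ and $\xi>0$, any $\rho$-estimator on $\oS$ satisfies with probability at least $1-e^{-\xi}$
\[
h^2(s,\hs)\le C\left[h^2(s,S')+\frac{H+\xi}n\right],
\]
where $C$ is universal. Hence $\E_s[h^2(s,\hs)]\le C[h^2(s,S')+H/n]$. If all the points of $\oS$ are extremal with degree $m$ and level $\tau$, one may replace $S'$ by $\oS$.
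\end{thm}

The level only enters through its logarithm, and the degree costs nothing as long as it is of order $V$. Extremal points will be supplied by the next inequality, which is proved in Section~\ref{S-simplex}.

\begin{prop}\label{P-simplex}
Let $\Delta$ be an open simplex of $\R^d$, $p$ a probability density on $\Delta$ with $\log p$ affine, and $L\ge1$. There exist a Borel set $\Delta'\subset\Delta$ and a Borel function $\Lambda_\Delta\ge0$ such that
\[
\int_{\Delta\setminus\Delta'}p\le Ce^{-L},\qquad\int_{\Delta'}\Lambda_\Delta\,p\le CL^{2d}
\]
and, for every concave function $g$ on $\Delta$ and every $x\in\Delta'$,
\[
1\wedge g^2(x)\le\Lambda_\Delta(x)\int_\Delta(1\wedge g^2)\,p.
\]
\end{prop}

\begin{prop}\label{P-lc}
Let $\oS$ be a model of log-concave densities on $\R^d$ and $\os\in\oS$. Assume that $\log\os$ is affine on each of $m$ disjoint open simplices, whose union has $P_{\os}$-probability at least $1-1/(2n)$. Then $\os$ is extremal in $\oS$ with degree $m$ and level $C(\log n)^{2d}$.
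\end{prop}

\begin{proof}
Take the simplices as the sets $A_j$. Apply Proposition~\ref{P-simplex} to $\Delta=A_j$ and $p=\os/P_{\os}(A_j)$, with $L=\log(2Cn)$, where $C\ge1$ is the constant in that proposition. Set $A'_j=\Delta'$ and $\Lambda=9\Lambda_\Delta/P_{\os}(A_j)$ on $A_j'$. Then i) and ii) hold. For $t\in\oS$ the function $g=\log(t/\os)$ is concave on $A_j$, and $(\sqrt t-\sqrt{\os})^2=\os\,(e^{g/2}-1)^2$. Hence iii) follows from \eqref{elem}.
\end{proof}

\section{Applications}\label{S-app}

We first collect some known combinatorial facts. The argument for $D\le3$ in the first part is due to Dobkin and Gunopulos (1995), and the use of sign patterns for polytopes with few vertices to Kupavskii (2020).

\begin{lem}\label{L-comb}
Let $D\ge2$ and $N\ge k\ge1$. Set $(\kappa_D,m_D)=(e,12k)$ if $D\le3$ and $(\kappa_D,m_D)=(16ek^D,k^D)$ if $D\ge4$.

1) For some integer $a$ depending on $D$ only, the intersections of $k$ closed half-spaces of $\R^D$ cut at most $(\kappa_DN/k)^{ak}$ subsets out of any $N$ points. So do the polytopes with at most $k$ vertices.

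2) A polytope of $\R^D$ with at most $k$ facets, or with at most $k$ vertices, has a triangulation with at most $m_D$ simplices. So does its boundary.
\end{lem}

\begin{proof}
Let $D\le3$ and let $Z$ be a finite set shattered by intersections of $k$ half-spaces. All its points are vertices of its convex hull. The edge graph of this hull is planar, so that it has an independent set $I$ containing at least one sixth of the points. The vertices that lie in a given half-space induce a connected subgraph. A half-space which misses $Z\setminus I$ therefore contains at most one point of $I$. Cutting out $Z\setminus I$ thus requires as many half-spaces as there are points in $I$, and the VC dimension is at most $6k$. Sauer's lemma gives the bound. A polytope with $k$ vertices has at most $2k$ facets, which settles this case too.

Let $D\ge4$. Half-spaces cut out at most $(N+1)^{D+1}$ subsets, and their $k$-fold intersections at most $(2N)^{(D+1)k}$. A point belongs to a polytope with vertices $v_1,\dots,v_k$ if and only if it belongs to a simplex spanned by some of them. For $N$ points, this is decided by the signs of at most $2Nk^D$ determinants, which are polynomials of degree at most $D$ in the $Dk$ coordinates of the $v_i$. By the theorem of Warren (1968), in the form given by Goldberg and Jerrum (1995), $P\ge\ell$ polynomials of degree at most $D$ in $\ell$ variables have at most $(8eDP/\ell)^\ell$ sign patterns. This proves 1).

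For 2), use the barycentric subdivision, which has one simplex for each complete flag of faces. A flag is determined by a sequence of $D$ facets and, by polarity, also by a sequence of $D$ vertices. There are two flags per edge if $D=2$. If $D=3$, there are four flags per edge and at most $3k-6$ edges.
\end{proof}

In each application, Lemma~\ref{L-comb} will show that the model has growth $(V,\kappa)$ with $V$ an integer multiple of $k$, $V\le Ck$ and $\kappa\le C\kappa_D$. All its points will be extremal with degree at most $Cm_D$ and level $C(\log n)^{2d}$. Then $H\le Ck\Gamma_D(k,n)$, and Theorem~\ref{T-main} gives, for every density $s$,
\begin{equation}\label{oracle}
\E_s\big[h^2(s,\hs)\big]\le C\left[h^2(s,\oS)+\frac kn\,\Gamma_D(k,n)\right],
\end{equation}
as well as the corresponding exponential deviation bound. The lower bounds below hold for $n\ge n_0(d)$ and are proved in Section~\ref{S-low}.

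\subsection{Polytopes}
Let $\U'_{d,k}$ be the set of uniform densities on the polytopes of $\R^d$ with at most $k$ vertices.

\begin{thm}\label{T-poly}
Let $d\ge2$ and $k\ge d+1$. Any $\rho$-estimator on $\oS=\U_{d,k}$ or on $\oS=\U'_{d,k}$ satisfies \eqref{oracle} with $D=d$. If $d+2\le k\le n^{1/9}$, then
\[
R_n(\U_{d,k})\ge c\,\frac kn\,\Gamma_d(k,n)\qquad\text{and}\qquad R_n(\U'_{d,k})\ge c\,\frac kn\log\log n.
\]
\end{thm}

\begin{proof}[Proof of the upper bound]
The set $\{i:\ u_K(x_i)>c_i\}$ is determined by $\{i:\ x_i\in K\}$ and $\{i:\ 1/|K|>c_i\}$. The first of these is controlled by Lemma~\ref{L-comb}, and the second takes at most $N+1\le(eN/k)^k$ values. The model thus has growth $((a+1)k,(a+1)\kappa_d)$. Its points are extremal by Lemma~\ref{L-comb} and Proposition~\ref{P-lc}.
\end{proof}

This contains the first part of Theorem~\ref{T-pol}. For facets, the two bounds match in every dimension. For vertices, they match when $d\le3$, and also when $d\ge4$ provided that $k$ is at most a fixed power of $\log n$. In particular, for fixed $d\ge2$ and $k\ge d+2$, the rate in the problem of Brunel (2016) is $n^{-1}\log\log n$. For larger numbers of vertices in dimension $d\ge4$, we do not know whether the term $\log k$ is needed. If the polytopes are restricted to $[0,1]^d$, the same results hold for the loss $|K\triangle\widehat K|$. Indeed, the upper bound follows from \eqref{nik}, and the polytopes used for the lower bound can be placed in the cube with a volume at least $c$.

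\subsection{Polyhedral log-concave densities}
Let $\LL_{d,k}$ be the set of densities $e^{-\varphi}$ on $\R^d$ such that the epigraph of $\varphi$ is an intersection of at most $k$ closed half-spaces of $\R^{d+1}$. In other words, $\varphi$ is a maximum of $k_1$ affine functions on a polyhedron with $k_2$ facets and is infinite elsewhere, with $k_1+k_2\le k$. The support may be unbounded. Note that $\U_{d,k-1}\subset\LL_{d,k}$.

\begin{thm}\label{T-lc}
Let $d\ge1$ and $k\ge d+1$. Any $\rho$-estimator on $\oS=\LL_{d,k}$ satisfies \eqref{oracle} with $D=d+1$. If $d+3\le k\le n^{1/9}$, then
\[
R_n(\LL_{d,k})\ge c\,\frac kn\,\Gamma_{d+1}(k,n).
\]
\end{thm}

\begin{proof}[Proof of the upper bound]
Choose finitely many densities that realize all the sets $\{i:\ e^{-\varphi(x_i)}>c_i\}$. Indices with $c_i<0$ belong to all these sets. For each other index there is a real $z_i$ such that, for all the chosen densities, $e^{-\varphi(x_i)}>c_i$ if and only if $\varphi(x_i)\le z_i$. The last condition means that $(x_i,z_i)$ belongs to the epigraph, so that the growth bound follows from Lemma~\ref{L-comb}.

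Let $\os=e^{-\varphi}\in\LL_{d,k}$. The function $\varphi$ is bounded from below. For $R$ large, the intersection of its epigraph with $[-R,R]^{d+1}$ is a polytope with at most $k+2d+2$ facets. Triangulate its boundary, and project on $\R^d$ the simplices that lie on the graph of $\varphi$. We get at most $Cm_{d+1}$ simplices with disjoint interiors, on each of which $\varphi$ is affine. They cover $\{x\in[-R,R]^d:\ \varphi(x)<R\}$, whose probability tends to 1 as $R\to\infty$. We conclude with Proposition~\ref{P-lc}.
\end{proof}

\subsection{Max-affine regression}
We now observe pairs $X_i=(W_i,Y_i)$ with $Y_i=g(W_i)+\varepsilon_i$, where $W_i$ is uniform on $[0,1]^d$ and $\varepsilon_i$ is an independent standard Gaussian variable, with density $\phi$. The density of $X_i$ is $t_g(x,y)=\phi(y-g(x))$, and
\begin{equation}\label{hreg}
h^2(t_g,t_{g'})=\int_{[0,1]^d}\left(1-e^{-(g-g')^2/8}\right).
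\end{equation}
Let $\M_{d,k}$ be the set of those $t_g$ for which $g$ is a maximum of at most $k$ affine functions.

\begin{thm}\label{T-reg}
Let $d,k\ge1$. Any $\rho$-estimator on $\oS=\M_{d,k}$ satisfies \eqref{oracle} with $D=d+1$. If $2\le k\le n^{1/9}$, then
\[
R_n(\M_{d,k})\ge c\,\frac kn\,\Gamma_{d+1}(k,n).
\]
\end{thm}

\begin{proof}[Proof of the upper bound]
The condition $t_g(x,y)>c$ is either trivial or of the form $y-r<g(x)<y+r$, with $r$ depending on $c$ only. As in the previous proof, it is decided by the position of two points of $\R^{d+1}$ with respect to the epigraph of $g$. The number of sets is therefore at most the square of the bound in Lemma~\ref{L-comb}.

Let $\os=t_{\og}\in\M_{d,k}$. As before, the cube can be split into at most $Cm_{d+1}$ simplices $\Delta_j$ on which $\og$ is affine. On each of them $\og-g$ is concave. Apply Proposition~\ref{P-simplex} with $p$ uniform and $L=\log(Cn)$, and set $A_j=\Delta_j\times\R$ and $A'_j=\Delta'_j\times\R$. Since $\log(t_g/\os)=(g-\og)(y-\og)-(g-\og)^2/2$, \eqref{elem} gives
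\[
\big|\psi\big(\sqrt{t_g/\os}\,(x,y)\big)\big|\le\big(1\wedge|g-\og|(x)\big)\big(1+|y-\og(x)|\big).
\]
The computation leading to \eqref{hreg} also shows that $\int_{A_j}(\sqrt{t_g}-\sqrt{\os})^2\ge c\int_{\Delta_j}1\wedge(g-\og)^2$. Definition~\ref{D-ext} is thus satisfied with
\[
\Lambda(x,y)=C\,|\Delta_j|^{-1}\Lambda_{\Delta_j}(x)\big(1+|y-\og(x)|\big)^2.\qedhere
\]
\end{proof}

If the model is restricted to functions bounded by some $B\ge3$, the loss \eqref{hreg} is equivalent to the squared $\mathbb L_2$-distance. The theorem then holds for that loss, with constants depending on $B$ too. For $d=1$ it is a random design counterpart of the result of Shen, Han and Han (2022).

\section{Model selection}\label{S-ms}

The dependence of the estimator on $k$ can be removed by sample splitting, as in Section~6 of Baraud and Birg\'e (2016). We use the following consequence of Theorem~9 of Birg\'e (2006). Given densities $t_k$, $k\ge1$, one can build from a sample of size $n'$ an estimator whose risk is at most $C\inf_k[h^2(s,t_k)+k/n']$, with $C$ universal. Take for $t_k$ a $\rho$-estimator on the $k$th model, computed on the first half of the sample, and select with the second half. Since $\Gamma_D\ge1$, the price of the selection is absorbed by \eqref{oracle}.

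\begin{cor}
Let $n\ge32$ and let $(\oS_k)$ be one of the sequences $(\U_{d,k})$, $(\U'_{d,k})$, $(\LL_{d,k})$ or $(\M_{d,k})$, with the corresponding value of $D$. There is an estimator $\hs$ such that, for every density $s$,
\[
\E_s\big[h^2(s,\hs)\big]\le C\inf_k\left[h^2(s,\oS_k)+\frac kn\,\Gamma_D(k,n)\right].
\]
\end{cor}

A single estimator therefore attains, simultaneously for all $k$, the minimax rates found above. Its risk increases by at most $C\epsilon$ when a proportion $\epsilon$ of the distribution is replaced by an arbitrary density. These results are purely statistical, and we do not claim that the estimators can be computed in polynomial time.

\section{Proofs}\label{S-proofs}

\subsection{Preliminaries}
In this section and the next, all constants are universal. We rely on two standard inequalities. Let $\F$ be a countable class of functions bounded by 1, let the $X_i$ have law $P$, and set $Z(\F)=\sup_{f\in\F}|\sum_{i=1}^n(f(X_i)-Pf)|$.

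The first is Talagrand's inequality, see Bousquet (2002). If $Pf^2\le\sigma^2$ on $\F$, then for all $x>0$, with probability at least $1-e^{-x}$,
\begin{equation}\label{tal}
Z(\F)\le2\E[Z(\F)]+C\big(\sigma\sqrt{nx}+x\big).
\end{equation}
The second is Theorem~2.1 of van der Vaart and Wellner (2011). Let $F\le1$ be an envelope of $\F$ and assume that $Pf^2<\delta^2PF^2$ on $\F$ for some $\delta\in(0,1)$. Then
\begin{equation}\label{vw}
\E[Z(\F)]\le C\left[\sqrt n\,J(\delta)\|F\|_{P,2}+\delta^{-2}J^2(\delta)\right].
\end{equation}
Here $J(\delta)=\sup_Q\int_0^\delta\sqrt{1+\log\mathcal N_Q(\eta)}\,d\eta$, the supremum runs over the finitely supported probabilities $Q$, and $\mathcal N_Q(\eta)$ is the covering number of $\F$ in $\mathbb L_2(Q)$ at radius $\eta\|F\|_{Q,2}$.

\begin{lem}\label{L-max}
Let $\F$ be as above, with $Pf^2\le\sigma^2$ on $\F$. Assume that for all $N\ge V$ and all $(x_i,u_i)_{i\le N}$ there are at most $(\kappa N/V)^V$ sets $\{i:\ f(x_i)>u_i\}$, $f\in\F$. Assume also that $\F$ is the union of at most $8^V$ classes $\F_b$ with envelopes $F_b\le1$ satisfying $PF_b^2\le T\sigma^2$, where $T\ge1$. Then
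\[
\E[Z(\F)]\le C\left[\sigma\sqrt{nV\log(\kappa T)}+V\log(\kappa T)\right].
\]
\end{lem}

\begin{proof}
We may assume that $\sigma\le1$. We first bound the covering numbers by the argument of Dudley (1978). Let $F>0$ be an envelope of a subclass, and consider $M\ge2$ of its elements at mutual distances larger than $\eta\|F\|_{Q,2}$ in $\mathbb L_2(Q)$, with $\eta\le1$. Draw $x$ from the law $F^2dQ/QF^2$ and then $u$ uniformly on $[-F(x),F(x)]$. For two of these functions, exactly one of $f(x),f'(x)$ exceeds $u$ with probability
\[
\frac{Q(|f-f'|F)}{2QF^2}\ge\frac{Q(f-f')^2}{4QF^2}\ge\frac{\eta^2}4.
\]
With $N=V\vee\lceil8\eta^{-2}\log M\rceil$ independent draws, all pairs are separated with positive probability. Hence $M\le(\kappa N/V)^V$. Setting $z=V^{-1}\log M$, we get $e^z\le8\kappa\eta^{-2}(1+z)\le16\kappa\eta^{-2}e^{z/2}$, that is, $\log M\le2V\log(16\kappa/\eta^2)$. It follows that $J(\delta)\le C\delta\sqrt{V\log(\kappa/\delta)}$.

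We now apply \eqref{vw} to the class $\F_b/4$, with the envelope $F=[F_b\vee(2\sigma)]/4$ and $\delta=\sigma/(3\|F\|_{P,2})$. Since $1/(2\sqrt T)\le\delta\le2/3$, we get the announced bound for each $\E[Z(\F_b)]$. Finally, \eqref{tal} and a union bound give
\[
\E\big[\max_bZ(\F_b)\big]\le2\max_b\E[Z(\F_b)]+C\big(\sigma\sqrt{nV}+V\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T-main}}
Fix $\os\in S'$ and $y\ge1$ such that $\mathcal B=\mathcal B(\os,y)$ is not empty. We check the assumptions of Lemma~\ref{L-max} for $\F=\{f_t:\ t\in\mathcal B\}$ and $P=P_s$. By \eqref{var} we may take $\sigma^2=6y^2/n$. For given $(x,u)$, the condition $f_t(x)>u$ either does not depend on $t$ or is of the form $t(x)>c$, with $c$ independent of $t$. This remains true when $\os(x)=0$, because $f_t(x)$ is then 1 or 0 according to whether $t(x)>0$ or not. The combinatorial assumption thus follows from the growth of $\oS$.

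Split $\{1,\dots,m\}$ into $V$ groups $I_1,\dots,I_V$, possibly empty, with at most $\lceil m/V\rceil$ elements each. For $t\in\mathcal B$ and $l\le V$, let
\[
b_l(t)=\left\lceil\frac{nV}{4y^2}\sum_{j\in I_l}\int_{A_j}\big(\sqrt t-\sqrt{\os}\big)^2d\mu\right\rceil.
\]
The $A_j$ are disjoint and $\int(\sqrt t-\sqrt{\os})^2d\mu\le4y^2/n$. The $b_l(t)$ are therefore non-negative integers with sum at most $2V$, and the vector $b(t)$ takes at most $\binom{3V}V\le8^V$ values. Let $\F_b=\{f_t:\ t\in\mathcal B,\ b(t)=b\}$. By iii) of Definition~\ref{D-ext}, this class has the envelope $F_b$ given by
\[
F_b^2=1\wedge\frac{4y^2b_l\Lambda}{nV}\quad\text{on }A'_j,\ j\in I_l,
\]
and $F_b=1$ outside the sets $A'_j$. By i) and ii),
\[
\int F_b^2\,dP_{\os}\le\frac1n+\frac{4y^2}{nV}\sum_{l=1}^Vb_l\lceil m/V\rceil\tau\le\frac{9y^2}n\lceil m/V\rceil\tau.
\]
To pass from $\os$ to $s$, we use $s\le2\os+2(\sqrt s-\sqrt{\os})^2$ and $F_b\le1$:
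\[
\int F_b^2\,dP_s\le2\int F_b^2\,dP_{\os}+4h^2(s,\os)\le\frac{22y^2}n\lceil m/V\rceil\tau.
\]
Lemma~\ref{L-max} therefore applies with $T=4\lceil m/V\rceil\tau$, and gives $w(\os,y)\le C(y\sqrt H+H)$ for all $y\ge1$. This is at most $c_0y^2$ as soon as $y^2\ge C'H$. Since $H\ge1$, we obtain $\mathfrak D(\os)\le CH$, and the deviation bound follows from Proposition~\ref{P-rho}. The risk bound is obtained by integration with respect to $\xi$. For the last statement, take $S'=S$, which is dense in $\oS$.

\subsection{Proof of Proposition~\ref{P-simplex}}\label{S-simplex}
Let $P$ be the law with density $p$ and $\lambda_0,\dots,\lambda_d$ the barycentric coordinates on $\Delta$. Write $p\propto e^{-\varphi}$ with $\inf_\Delta\varphi=0$. Then $\varphi=\sum_i\alpha_i\lambda_i$, where the $\alpha_i$ are non-negative and one of them is zero.

{\em The set $\Delta'$.} Let $q_i>0$ satisfy $P(\lambda_i>q_i)=1/e$. By the theorem of Pr\'ekopa (1973), $z\mapsto-\log P(\lambda_i>z)$ is convex. It equals 0 at 0 and 1 at $q_i$, so that
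\[
P(\lambda_i\le e^{-L}q_i)\le e^{-L}\qquad\text{and}\qquad P(\lambda_i>Lq_i)\le e^{-L}.
\]
The homothety of ratio $1/2$ centred at a vertex where $\varphi$ vanishes maps $\Delta$ into itself and halves $\varphi$. Hence $\int_\Delta e^{-\varphi/2}\le2^d\int_\Delta e^{-\varphi}$ and, by Markov's inequality, $P(\varphi>2L)\le2^de^{-L}$. The set
\[
\Delta'=\big\{x\in\Delta:\ \varphi(x)\le2L\ \text{ and }\ e^{-L}q_i<\lambda_i(x)\le Lq_i\ \text{ for all }i\big\}
\]
therefore satisfies $P(\Delta\setminus\Delta')\le Ce^{-L}$.

{\em Boxes.} For $x\in\Delta'$, let $i(x)$ be the first index for which $\lambda_i(x)$ is maximal, and let
\[
B_x=\left\{z\in\R^d:\ |\lambda_i(z)-\lambda_i(x)|\le\frac{\lambda_i(x)}{2dL}\ \text{ for all }i\ne i(x)\right\}.
\]
This is a parallelepiped centred at $x$, with volume
\[
|B_x|=d!\,|\Delta|\,(dL)^{-d}\prod_{i\ne i(x)}\lambda_i(x).
\]
As the barycentric coordinates add up to one, all of them, including the one with index $i(x)$, satisfy $|\lambda_i(z)-\lambda_i(x)|\le\lambda_i(x)/(2L)$ on $B_x$. It follows that $B_x\subset\Delta$ and that $|\varphi(z)-\varphi(x)|\le\varphi(x)/(2L)\le1$ on $B_x$. In particular, $p\ge p(x)/e$ on $B_x$. Splitting $\Delta'$ according to the value of $i(x)$ and integrating in the other $d$ coordinates, we get
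\begin{equation}\label{box}
\int_{\Delta'}\frac{dx}{|B_x|}\le(d+1)(dL)^d(L+\log L)^d\le CL^{2d}.
\end{equation}

{\em Concavity.} Let $g$ be concave, $x\in\Delta'$, $u=1\wedge|g(x)|$ and $A=\{z\in B_x:\ |g(z)|\ge u/3\}$. We claim that $|A|\ge|B_x|/(1+2^d)$. If $g(x)\le-u$, then for each $z\in B_x$ one of $g(z)$ and $g(2x-z)$ is at most $-u$, so that $|A|\ge|B_x|/2$. If $g(x)\ge u$, then for each $z\in B_x$ either $g(z)\le-u/3$ or $g((x+z)/2)\ge u/3$. In this case $B_x\subset A\cup(2A-x)$, and the claim follows again. Consequently
\[
\int_\Delta(1\wedge g^2)\,p\ge\frac{u^2\,p(x)\,|B_x|}{9e(1+2^d)}.
\]
We may thus take $\Lambda_\Delta(x)=9e(1+2^d)/[p(x)|B_x|]$, whose integral with respect to $P$ is bounded by means of \eqref{box}.

\subsection{Proofs of the lower bounds}\label{S-low}
All of them follow the same scheme. A base point is perturbed at $r$ separate sites, in one of $N$ possible ways at each site.

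\begin{lem}\label{L-fano}
For every $B\ge1$ there are $c_B,c'_B\in(0,1]$ with the following property. Let $r\ge1$, $N\ge256$ and $\delta=c_Bn^{-1}\log N$. Let $s_0$ be a density, $\|\cdot\|$ the norm of $\mathbb L_2(P_{s_0})$, and $g_{j,a}$, $j\le r$, $a\le N$, functions with values in $[0,1]$ such that

i) $g_{j,a}\,g_{j',a'}=0$ a.e.\ if $j\ne j'$, and all the $g_{j,a}$ vanish on a common set of $P_{s_0}$-probability at least $1/B$;

ii) $\|g_{j,a}\|^2\le B\delta$, and $\|g_{j,a}-g_{j,a'}\|^2\ge\delta/B$ if $a\ne a'$.

\noindent For $\omega\in\{1,\dots,N\}^r$ let $G_\omega=\sum_jg_{j,\omega_j}$. Then the minimax risk is at least $c'_B\,rn^{-1}\log N$ over each of the following families:

a) the densities proportional to $s_0(1-G_\omega)$;

b) the densities proportional to $s_0e^{-G_\omega}$;

c) the regression densities $t_{\varphi+G_\omega}$, when $s_0$ is uniform on $[0,1]^d$ and $\varphi$ is fixed.
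\end{lem}

\begin{proof}
Call the densities $t_\omega$, let $\mathbf K$ be the Kullback--Leibler divergence and let $d_H$ be the Hamming distance. We first show that, for some density $t_0$ and some $B'\ge1$ depending on $B$ only,
\begin{equation}\label{fano}
\mathbf K(t_\omega,t_0)\le B'r\delta\qquad\text{and}\qquad h^2(t_\omega,t_{\omega'})\ge\delta\,d_H(\omega,\omega')/B'.
\end{equation}
By i) and ii), $\|G_\omega\|^2\le Br\delta$ and $\|G_\omega-G_{\omega'}\|^2\ge\delta\,d_H(\omega,\omega')/B$. In case c), \eqref{fano} follows from \eqref{hreg} and $\mathbf K(t_\omega,t_\varphi)=\|G_\omega\|^2/2$. Case b) reduces to case a), with a larger $B$, on replacing $g_{j,a}$ by $1-e^{-g_{j,a}}$.

In case a), the normalizing constants $Z_\omega$ belong to $[1/B,1]$. The divergence $\mathbf K(t_\omega,s_0)$ is at most the $\chi^2$-divergence, hence at most $B^2\|G_\omega\|^2$. Let $\Theta=(t_\omega-t_{\omega'})/s_0$. Since $t_\omega,t_{\omega'}\le Bs_0$, we have $h^2(t_\omega,t_{\omega'})\ge\|\Theta\|^2/(8B)$. On the set where all the $g_{j,a}$ vanish, $\Theta$ equals $1/Z_\omega-1/Z_{\omega'}$, so that $|1/Z_\omega-1/Z_{\omega'}|\le\sqrt B\|\Theta\|$. The identity
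\[
(G_{\omega'}-G_\omega)/Z_\omega=\Theta-(1-G_{\omega'})(1/Z_\omega-1/Z_{\omega'})
\]
then gives $\|G_\omega-G_{\omega'}\|\le(1+\sqrt B)\|\Theta\|$, which proves \eqref{fano}.

A Hamming ball of radius $r/2$ has at most $2^rN^{r/2}$ points. We can thus find $M\ge N^{r/4}\ge4$ vectors $\omega$ at mutual distances larger than $r/2$. With $c_B=1/(16B')$ we have $n\mathbf K(t_\omega,t_0)\le(\log M)/4$. By Fano's inequality, every test between these $M$ hypotheses has a maximal error probability of at least $1/4$. The minimax risk is therefore at least $r\delta/(32B')$.
\end{proof}

In the four constructions below, $B$ is an absolute constant and $\delta$ is the value prescribed by the lemma.

\subsubsection*{Corners of a polygon}
Let $4\le k\le n^\gamma$ with $\gamma<1/3$. Set $m=3\vee\lfloor k/2\rfloor$ and $r=m\wedge(k-m)$, so that $r\ge k/4$. Let $s_0$ be uniform on a regular $m$-gon $K$. For a vertex $v$, let $e,e'$ be the vectors from $v$ to its two neighbours, and let $T_v(\alpha,\beta)$ be the triangle with vertices $v$, $v+\alpha e$ and $v+\beta e'$. Its probability is $\theta_m\alpha\beta$, where $cm^{-3}\le\theta_m\le Cm^{-3}$. The triangles $T_v(1/2,1/2)$ have disjoint interiors. The triangles $T_v(1/3,1/3)$ are therefore disjoint, with total probability at most $4/9$.

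Let $N=\lfloor(1-3\gamma)(\log n)/2\rfloor$ and $\zeta=\delta/\theta_m$. Then $\zeta\le Cn^{3\gamma-1}\log\log n$, so that $N\ge256$ and $4^N\zeta\le1/3$ for $n\ge n_0(\gamma)$. Choose $r$ vertices $v_j$ and let $g_{j,a}$ be the indicator of $T_{v_j}(4^{-a},4^a\zeta)$. We have $\|g_{j,a}\|^2=\delta$. For $a<a'$, the two triangles at $v_j$ intersect inside the parallelogram spanned by $4^{-a'}e$ and $4^a\zeta e'$, whose area is at most half of theirs. Hence $\|g_{j,a}-g_{j,a'}\|^2\ge\delta$. The densities in a) are uniform on polygons with $m+r\le k$ sides. Since $\log N\ge(\log\log n)/2$ for $n$ large, this proves the second part of Theorem~\ref{T-pol}.

To pass to higher dimensions, associate with a set $T\subset\R^l$ the pyramid $\{((1-z)x,z):\ x\in T,\ 0\le z\le1\}\subset\R^{l+1}$. This operation preserves ratios of volumes and, up to null sets, intersections and differences. It adds one vertex and one facet to a polytope. We apply it $d-2$ times to the above construction, with $k-d+2$ in place of $k$. This gives the lower bound $c(k/n)\log\log n$ for $\U_{d,k}$ and $\U'_{d,k}$ when $k\ge d+2$. It also holds for $\LL_{d,k}\supset\U_{d,k-1}$ when $d\ge2$ and $k\ge d+3$.

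\subsubsection*{Corners of a product of two polygons}
Let $256\le m\le n^{1/9}$ and let $s_0$ be uniform on $K\times K\subset\R^4$, with $K$ a regular $m$-gon. This polytope has $2m$ facets and $m^2$ vertices $(v_j,v_a)$, each of which lies on exactly four edges. Let $g_{j,a}$ be the indicator of the simplex spanned by $(v_j,v_a)$ and the points at a fraction $\alpha\le1/3$ of these edges. This simplex is the intersection of $K\times K$ with a half-space. It is contained in $T_{v_j}(1/3,1/3)\times T_{v_a}(1/3,1/3)$, so that these simplices are pairwise disjoint. Its probability is $\theta_m^2\alpha^4/6$.

Take $r=N=m$. Since $m^6\delta\le n^{-1/3}\log n$, for $n$ large we can choose $\alpha\le1/3$ so that this probability equals $\delta$. The densities in a) are uniform on polytopes with $3m$ facets. Taking pyramids, we obtain
\[
R_n(\U_{d,3m+d-4})\ge c\,(m/n)\log m\qquad\text{for }d\ge4.
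\]

\subsubsection*{Knots of a convex function}
Let $1\le m\le n^{1/9}$ and $u_j=j/m$. Let $p$ be the function on $[0,1]$ that interpolates $u\mapsto u^2$ linearly at the points $u_j$. Its slope increases by $2/m$ at each interior knot. Let $p_j$ be the affine function that coincides with $p$ on $[u_j,u_{j+1}]$. Set $r=m$, $N=\lfloor(\log n)/10\rfloor$ and
\[
\beta_a=\frac{2^{-a}}{4m},\qquad\eta_a=\sqrt{\delta/\beta_a^3},\qquad\ell_{j,a}(u)=p_j(u)+\eta_a(\beta_a+u_j-u),
\]
for $0\le j<m$ and $1\le a\le N$. For $n$ large we have $N\ge256$ and $64\cdot8^Nm^5\delta\le1$, hence $\eta_a\le1/m$ for all $a$.

Let $g_{j,a}=(\ell_{j,a}-p)_+$. Since $p-p_j\ge2(u_j-u)/m$ for $u\le u_j$, we have
\[
g_{j,a}(u)\le\eta_a(\beta_a-|u-u_j|)_+,\qquad\text{with equality for }u\ge u_j.
\]
Functions at different sites thus have disjoint supports, which cover at most half of $[0,1]$, and $\int g_{j,a}^2\le\delta$. For $a<a'$, the function $g_{j,a'}$ vanishes on $[u_j+\beta_a/2,u_j+\beta_a]$, where the integral of $g_{j,a}^2$ is $\delta/24$. Assumptions i) and ii) are therefore satisfied when $s_0$ is uniform, and also when $s_0\propto e^{-p}$, because $0\le p\le1$.

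The function $p+G_\omega=p\vee\max_j\ell_{j,\omega_j}$ is a maximum of $2m$ affine functions. Case b) gives the lower bound $c(m/n)\log\log n$ for $\LL_{1,2m+2}$. Case c), with functions of the first coordinate only, gives it for $\M_{d,2m}$ and all $d\ge1$.

\subsubsection*{Vertices of a convex function of three variables}
Let $257\le m\le n^{1/9}$ and keep the same function $p$. On $[0,1]^2\times[-1,1]$ consider
\[
\varphi(u,v,x)=[p(u)-x]\vee[p(v)+x]=\frac{p(u)+p(v)}2+\left|x-\frac{p(u)-p(v)}2\right|.
\]
It is a maximum of $2m$ affine functions and takes its values in $[0,2]$. For $1\le j\le m-1$ let $\pi_j(u)=2u_ju-u_j^2$. Then $p(u)-\pi_j(u)\ge|u-u_j|/m$, with equality when $|u-u_j|\le1/m$. Given $\eta\le1/(8m^2)$ and $1\le j,a\le m-1$, set $\ell_{j,a}=[\pi_j(u)+\pi_a(v)]/2+\eta$ and
\[
g_{j,a}=(\ell_{j,a}-\varphi)_+=\left(\eta-\frac{|u-u_j|+|v-u_a|}{2m}-\left|x-\frac{p(u)-p(v)}2\right|\right)_+.
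\]
This function vanishes unless $|u-u_j|$ and $|v-u_a|$ are both at most $1/(4m)$. The supports are thus pairwise disjoint and cover at most half of the domain. A change of variables shows that $\int g_{j,a}^2=c_1m^2\eta^5$ for an absolute constant $c_1$.

Take $r=N=m-1$. Since $m^8\delta\le n^{-1/9}\log n$, for $n$ large we can choose $\eta\le1/(8m^2)$ so that this integral equals $\delta$. Each $\varphi+G_\omega$ is a maximum of at most $3m$ affine functions. We map the domain affinely onto $[0,1]^3$ and add $d-3$ coordinates on which the functions do not depend. Case b) with $s_0\propto e^{-\varphi}$ and case c) then give the lower bound $c(m/n)\log m$ for $\LL_{d,3m+2d}$ and $\M_{d,3m}$, for all $d\ge3$.

\subsubsection*{Conclusion}
The first and third constructions give the lower bound $c(k/n)\log\log n$ for all the models and all the values of $k$ considered in Theorems~\ref{T-poly}, \ref{T-lc} and \ref{T-reg}. When $D\ge4$ and $k$ exceeds a constant depending on $d$, we apply the second and fourth constructions with $m=\lfloor(k-2d)/3\rfloor$. They give the lower bound $c(k/n)\log k$ for $\U_{d,k}$, $\LL_{d,k}$ and $\M_{d,k}$. For the remaining values of $k$ we have $\log k\le C\log\log n$. The larger of the two bounds is at least half of their sum, which completes the proofs.

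\end{document}
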